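\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introheptagon}{Theorem~\ref{thm:heptagon}}
\newtheorem*{introngon}{Theorem~\ref{thm:ngon}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\ic}{ic}
\newcommand{\defn}[1]{\emph{\color{blue}#1}}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}

\title{\bf Heptagons as sections of $3$-polytopes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

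\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Shitov and of Padrol and Pfeifle that heptagons have intersection complexity~$6$, in its geometric form: each of them can be cut out of a $3$-polytope with $6$ vertices by a plane. After a rescaling of the homogeneous coordinates of the vertices, the construction needs only Cramer's rule and a telescoping sum. The bound $\lceil 6n/7\rceil$ for $n$-gons, in dimension $2+\lfloor n/7\rfloor$, follows.
\end{abstract}

\section{Introduction}

A convex polytope $P$ is a \defn{section} of a polytope $Q$ if $P=Q\cap H$ for some affine subspace~$H$. The least number of vertices that such a $Q$ can have is the \defn{intersection complexity} $\ic(P)$. By polarity it agrees with the extension complexity of~$P$, the least number of facets of a polytope that projects onto~$P$ (see~\cite{PP}). By a theorem of Yannakakis~\cite{Yan}, it is also the nonnegative rank of the slack matrix of~$P$.

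For $3\le n\le 6$ there are $n$-gons of complexity~$n$. Shitov~\cite{Shi} and, independently, Padrol and Pfeifle~\cite{PP} discovered that this stops at $n=7$. The purpose of this note is to give a simpler proof of their result, as formulated in~\cite{PP}.

\begin{introheptagon}
If $P$ is a heptagon, then $\ic(P)=6$, and $P$ is a section of a $3$-polytope with $6$ vertices.
\end{introheptagon}

Both earlier proofs give a construction that works under two inequalities, and spend most of their effort on finding a labeling of the heptagon that satisfies them. Shitov describes the slack matrix by six parameters and follows the inequalities through the iterates of a birational map of order seven. Padrol and Pfeifle look for a projective normal form. They analyze how seven auxiliary lines can cross the heptagon, and exclude the last case with an identity among $28$ products of determinants. Pashkovich and Weltge~\cite[Section~2.1]{PW} describe the polar construction concisely, but refer to~\cite{PP} for the existence of the labeling.

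In the proof below, that step takes a few lines. We represent the vertices by vectors $v_i\in\RR^3$ such that all consecutive triples have the same determinant. The labeling is then read off from the equation
\[
\sum_{i\in\ZZ/7\ZZ}(v_{i+3}-v_i)=0 .
\]
No normal form, projective transformation or genericity assumption is needed.

Several ingredients are borrowed. The normalization and the recurrence~\eqref{eq:recurrence} come from the work of Ovsienko, Schwartz and Tabachnikov on the pentagram map~\cite{OST}; see also~\cite[Sections~1.2 and~1.3]{MOT}. The polytope that we obtain follows the pattern of~\cite[Section~3.1]{PP}: it has three vertices on either side of the plane, and seven of the nine segments between them pass through the vertices of~$P$. Traversing $\ZZ/7\ZZ$ in steps of three is common to \cite{PP} and~\cite{Shi}, and the idea of summing over all labelings appears in~\cite{PP}. Our contribution is to observe that, in this normalization, the two inequalities become a change of sign in a single cyclic sequence, and that a linear relation forces such a change.

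For completeness, we also derive the resulting bound for all polygons, as in~\cite{PP}.

\begin{introngon}
For $n\ge7$, every $n$-gon is a section of a polytope of dimension $2+\lfloor n/7\rfloor$ that has at most $\lceil 6n/7\rceil$ vertices.
\end{introngon}

The consequences for nonnegative matrices of rank~$3$ are explained in~\cite[Section~3]{Shi}. For large $n$ more is known: the largest complexity of an $n$-gon is at least $\sqrt{2n}$~\cite{FRT} and at most $147\,n^{2/3}$~\cite{Shi2}. See~\cite{BHKL} for a recent account. Our proofs do not depend on any of the works cited.

\subsection{Notation}

The \defn{height} $h(v)$ of a vector $v\in\RR^3$ is its third coordinate. Polygons are convex and lie in the plane $E=\{v\in\RR^3\mid h(v)=1\}$. We write $\cone(X)$ for the set of nonnegative linear combinations of elements of~$X$. Thus $P=\cone(P)\cap E$, and all nonzero vectors of $\cone(P)$ have positive height.

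The vertices $p_i$ of a heptagon are indexed counterclockwise by $i\in\ZZ/7\ZZ$. By convexity, $\det(p_i,p_j,p_k)>0$ whenever $i,j,k$ are distinct and in cyclic order. We use Cramer's rule in the form
\begin{equation}\label{eq:cramer}
[r,s,t]\,x=[x,s,t]\,r+[r,x,t]\,s+[r,s,x]\,t\qquad(r,s,t,x\in\RR^3),
\end{equation}
where the bracket is any fixed positive multiple of the determinant.

\section{The intersection complexity of heptagons}

We first show that a polygon is a section of a small $3$-polytope whenever its cone is generated by the entries of a small addition table (Lemma~\ref{lem:table}). Next we write down a $3\times3$ table for heptagons that have what we call a good lift (Proposition~\ref{prop:good}). Finally, we check that all heptagons have one (Proposition~\ref{prop:exists}).

\subsection{Sections from addition tables}

The following lemma is a version for cones of the Cayley trick, which presents a Minkowski sum as a section (compare~\cite{HRS}).

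\begin{lemma}\label{lem:table}
Let $P$ be a polygon, and let $U,W\subset\RR^3$ be finite sets. Suppose that the sums $u+w$, for $u\in U$ and $w\in W$, are nonzero and generate $\cone(P)$. Then $P$ is a section of a $3$-polytope with at most $|U|+|W|$ vertices.
\end{lemma}

\begin{proof}
All the sums have positive height, so $\min h(U)+\min h(W)>0$. Translate $U$ and $W$ by opposite vectors so that these two minima become equal. This does not change the sums, and now all elements of $U$ and $W$ have positive height.

Let $K\subset\RR^3\times\RR$ be the cone generated by the vectors $(u,1)$ and $(w,-1)$. It contains every $(u+w,0)$. Conversely, if a nonzero vector $\sum\alpha_u(u,1)+\sum\beta_w(w,-1)$ with $\alpha_u,\beta_w\ge0$ has last coordinate~$0$, then $\sum\alpha_u=\sum\beta_w=:\sigma>0$, and the vector equals $\frac1\sigma\sum_{u,w}\alpha_u\beta_w\,(u+w,0)$. Therefore
\[
K\cap(\RR^3\times\{0\})=\cone(P)\times\{0\}.
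\]
The set $Q=K\cap(E\times\RR)$ is the convex hull of the $|U|+|W|$ points $(u,1)/h(u)$ and $(w,-1)/h(w)$, and it meets the plane $E\times\{0\}$ in $P\times\{0\}$. It is not contained in this plane, so its dimension is~$3$.
\end{proof}

\subsection{Good lifts of heptagons}

\begin{definition}
A \defn{balanced lift} of a heptagon consists of positive multiples $v_i$ of its vertices $p_i$ such that $\Delta=\det(v_{i-1},v_i,v_{i+1})$ does not depend on~$i$. Given such a lift, we put $[r,s,t]=\det(r,s,t)/\Delta$ and define the positive numbers
\[
a_i=[v_{i-2},v_{i-1},v_{i+1}],\qquad b_i=[v_{i-1},v_{i+1},v_{i+2}].
\]
The lift is \defn{good} if $a_2\le b_2$ and $a_5\ge b_5$.
\end{definition}

In any balanced lift, consecutive triples have bracket~$1$. Hence, expanding $v_{i+3}$ in the basis $v_i,v_{i+1},v_{i+2}$ by~\eqref{eq:cramer} gives
\begin{equation}\label{eq:recurrence}
v_{i+3}-v_i=a_{i+2}\,v_{i+2}-b_{i+1}\,v_{i+1}\qquad(i\in\ZZ/7\ZZ).
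\end{equation}

\begin{proposition}\label{prop:good}
A heptagon $P$ with a good lift is a section of a $3$-polytope with at most $6$ vertices.
\end{proposition}

\begin{proof}
The cases $i=0$ and $i=4$ of~\eqref{eq:recurrence} allow us to define
\[
w=b_1v_1-v_0=a_2v_2-v_3,\qquad w'=a_6v_6-v_0=b_5v_5-v_4 .
\]
With $x=v_4+w$ and $y=v_3+w'$, the addition table of $U=\{v_0,v_3,v_4\}$ and $W=\{0,w,w'\}$ is
\[
\begin{array}{c|ccc}
+ & v_0 & v_3 & v_4\\ \hline
0 & v_0 & v_3 & v_4\\
w & b_1v_1 & a_2v_2 & x\\
w' & a_6v_6 & y & b_5v_5
\end{array}
\]
It contains a positive multiple of each vertex of~$P$. By Lemma~\ref{lem:table}, it remains to see that $x$ and $y$ are nonzero vectors of $\cone(P)$. We have
\begin{align*}
[x,v_3,v_4]&=a_2, & [v_1,x,v_4]&=[v_0,v_1,v_4], & [v_1,v_3,x]&=b_2-a_2,\\
[y,v_4,v_6]&=a_5-b_5, & [v_3,y,v_6]&=[v_0,v_3,v_6], & [v_3,v_4,y]&=b_5,
\end{align*}
where the middle column uses the first expressions for $w$ and $w'$, and the outer columns use the second ones. The two differences are nonnegative because the lift is good, and the other four numbers are positive by convexity. So $x$ and $y$ are nonzero, and~\eqref{eq:cramer} shows that $x\in\cone\{v_1,v_3,v_4\}$ and $y\in\cone\{v_3,v_4,v_6\}$ (see Figure~\ref{fig:heptagon}).
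\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.05]
\coordinate (p0) at (0,4);
\coordinate (p1) at (-2,3);
\coordinate (p2) at (-2,1);
\coordinate (p3) at (-1,0);
\coordinate (p4) at (1,0);
\coordinate (p5) at (2,1);
\coordinate (p6) at (2,3);
\fill[blue,opacity=.15] (p1)--(p3)--(p4)--cycle;
\fill[red,opacity=.15] (p3)--(p4)--(p6)--cycle;
\draw[gray] (p3)--(p1)--(p4) (p3)--(p6)--(p4);
\draw[thick] (p0)--(p1)--(p2)--(p3)--(p4)--(p5)--(p6)--cycle;
\foreach \k in {0,...,6} \fill (p\k) circle (1.8pt);
\node[above] at (p0) {$p_0$};
\node[left] at (p1) {$p_1$};
\node[left] at (p2) {$p_2$};
\node[below] at (p3) {$p_3$};
\node[below] at (p4) {$p_4$};
\node[right] at (p5) {$p_5$};
\node[right] at (p6) {$p_6$};
\draw[fill=white] (-0.857,1) circle (1.8pt) node[above] {$x$};
\draw[fill=white] (0.857,1) circle (1.8pt) node[above] {$y$};
\end{tikzpicture}
\caption{The nine entries of the addition table, rescaled to height~$1$.}\label{fig:heptagon}
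\end{figure}

\subsection{Every heptagon has a good lift}

\begin{proposition}\label{prop:exists}
After a cyclic shift of its labels, every heptagon has a good lift.
\end{proposition}

\begin{proof}
Put $D_i=\det(p_{i-1},p_i,p_{i+1})>0$ and $v_i=D_{i-2}D_{i+2}\,p_i$. This lift is balanced, since
\[
\det(v_{i-1},v_i,v_{i+1})=(D_{i-3}D_{i+1})(D_{i-2}D_{i+2})(D_{i-1}D_{i+3})\,D_i=D_0D_1\cdots D_6 .
\]
Now add the seven equations~\eqref{eq:recurrence}. The left-hand sides cancel, and we are left with
\[
\sum_{i\in\ZZ/7\ZZ}(a_i-b_i)\,v_i=0 .
\]
As the $v_i$ have positive height, the numbers $a_i-b_i$ are neither all positive nor all negative. Choose $i$ with $a_i\le b_i$. The sequence $i+3,i+6,\dots,i+21$ runs through all of $\ZZ/7\ZZ$, so it has a first term $j$ with $a_j\ge b_j$. Then $a_{j-3}\le b_{j-3}$, and shifting the labels so that $j$ becomes $5$ makes the lift good.
\end{proof}

Together with a count of facets, whose polar form is noted in~\cite[Section~2.1]{PW}, the two propositions give the main result.

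\begin{theorem}\label{thm:heptagon}
If $P$ is a heptagon, then $\ic(P)=6$, and $P$ is a section of a $3$-polytope with $6$ vertices.
\end{theorem}

\begin{proof}
Propositions~\ref{prop:good} and~\ref{prop:exists} provide a $3$-polytope with at most $6$ vertices that has $P$ as a section. Conversely, if $P$ is a section of a polytope~$Q$, then the facet inequalities of $Q$ define $P$ within its plane, so $Q$ has at least $7$ facets. But a polytope of dimension at least $2$ with at most $5$ vertices is a polygon with at most $5$ edges, a $3$-polytope with at most $2\cdot5-4=6$ facets (by Euler's formula), or a $4$-simplex, which has $5$ facets. Hence $Q$ has at least $6$ vertices.
\end{proof}

\begin{remark}
The construction is easy to carry out by hand. The vertices $p_0,\dots,p_6$ in Figure~\ref{fig:heptagon} have planar coordinates
\[
(0,4),\quad(-2,3),\quad(-2,1),\quad(-1,0),\quad(1,0),\quad(2,1),\quad(2,3).
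\]
Up to a common factor, the lift is $v_0=p_0$ and $v_i=2p_i$ for $i\ne0$. It is good, because $a_2=b_5=\frac74$ and $b_2=a_5=3$. We get $w=(-5,\frac72,\frac32)$ and $w'=(5,\frac72,\frac32)$. Identifying $E\times\RR$ with $\RR^3$, Lemma~\ref{lem:table} returns the polytope with vertices
\[
(0,8,2),\quad(\pm\tfrac43,0,\tfrac23),\quad(0,0,-2),\quad(\pm\tfrac52,\tfrac74,-\tfrac12),
\]
which meets $\RR^2\times\{0\}$ in the given heptagon.
\end{remark}

\section{The intersection complexity of $n$-gons}

To pass to arbitrary polygons, we spend one new coordinate on each group of seven vertices. This is the argument of~\cite[Section~4]{PP}.

\begin{theorem}\label{thm:ngon}
For $n\ge7$, every $n$-gon is a section of a polytope of dimension $2+\lfloor n/7\rfloor$ that has at most $\lceil 6n/7\rceil$ vertices.
\end{theorem}

\begin{proof}
Let $k=\lfloor n/7\rfloor$, and place the $n$-gon $P$ in the plane $H=\RR^2\times\{0\}$ of $\RR^2\times\RR^k$. Let $e_1,\dots,e_k$ be the unit vectors of the second factor. Choose $k$ disjoint sets of seven vertices of~$P$, spanning heptagons $P_1,\dots,P_k$, and let $R$ be the set of the other $n-7k$ vertices. By Theorem~\ref{thm:heptagon}, there are $3$-polytopes $Q_j\subset H+\RR e_j$ with $6$ vertices such that $Q_j\cap H=P_j$.

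The convex hull $Q$ of $R\cup Q_1\cup\dots\cup Q_k$ contains~$P$, has dimension $2+k$, and has at most $n-k=\lceil 6n/7\rceil$ vertices. Any $q\in Q$ is a convex combination $\sum_j\lambda_jq_j+\sum_{r\in R}\mu_r r$ with $q_j\in Q_j$, and only the term $\lambda_jq_j$ contributes to its $e_j$-coordinate. So if $q\in H$, then $q_j\in Q_j\cap H=P_j$ whenever $\lambda_j>0$, and hence $q\in P$. This shows that $Q\cap H=P$.
\end{proof}

\begin{remark}
The same proof with $k=1$ recovers the three-dimensional bound of~\cite[Section~4]{PP}: for $n\ge7$, a $3$-polytope with at most $n-1$ vertices suffices.
\end{remark}

\end{document}
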